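\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\EFone}{\textsc{EF1}}
\newcommand{\PROPone}{\textsc{PROP1}}

\title{Equitable Division of Degenerate Graphs into Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to divide the vertices of a graph into $k$ parts that are \emph{equitable}, meaning that their sizes differ by at most one, and that each induce a sparse subgraph.
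Zhang, Niu, Li and Li conjectured in 2019 that every $d$-degenerate graph has an equitable partition into $k$ induced forests whenever $k\ge d$. The best published bound that we know of is $k\ge 3^{d-1}$.
We prove the conjecture, and determine the exact answer for every number of parts: a $d$-degenerate graph always has an equitable partition into $k$ parts that are $\ceil{d/k}$-degenerate, and $\ceil{d/k}$ cannot be lowered for any $d$ and $k$.
The same guarantee is compatible with proportionality up to one item when the parts go to agents with different additive valuations.
The proofs share an observation with the fair division of graphs under cut-valuations: a vertex can be a chore for only a few parts, so there is always somewhere to move it.
\end{abstract}

\section{Introduction}

Many allocation problems ask for a partition of a network into groups that are balanced and have few internal ties.
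The classical result is the theorem of Hajnal and Szemer\'edi~\cite{HS70}: a graph of maximum degree $\Delta$ can be split into $k$ independent sets of nearly equal size for every $k>\Delta$.
Sparse networks, however, often have vertices of very large degree. For them the natural parameter is the \emph{degeneracy}, the least $d$ such that every subgraph has a vertex of degree at most $d$.

No bound in terms of $d$ alone gives balanced independent sets, because the centre of a star must form a part by itself.
The obstruction disappears if the parts may induce forests.
Esperet, Lemoine and Maffray~\cite{ELM15} observed that $3^{d-1}$ forests suffice for $d$-degenerate graphs, and the following was later proposed as the right bound.

\begin{conjecture}[Zhang, Niu, Li and Li {\cite[Section 3]{ZNLL21}}]
For all integers $k\ge d\ge1$, every $d$-degenerate graph has an equitable partition into $k$ induced forests.
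\end{conjecture}

Without the balance requirement a greedy algorithm finds such a partition. With it, the difficulty is that a few early decisions can close a part to almost every later vertex, and revising one of them can set off a long cascade of further changes.

One step of our approach parallels the work of Hosseini, Pathak and Zhou~\cite{HPZ25} on dividing a graph among agents who value a bundle by its cut.
They show that a vertex is a chore for at most two bundles, since each such bundle must contain half of its neighbours.
With four agents this leaves a recipient for any vertex even while one bundle is held fixed, and that spare room drives their sequence of single-vertex transfers.
We apply a similar count to the \emph{earlier} neighbours of a vertex in a degeneracy order. It leaves a recipient for the vertex even while $k-1$ other transfers are in progress. This is exactly the room needed to equalize $k$ parts.

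\subsection{Our Contributions}

\paragraph{Equitable partitions.}
Our main result (Theorem~\ref{thm:main}) applies to any graph with any ordering of its vertices. It gives an equitable $k$-partition in which a vertex with $b$ earlier neighbours has at most $\ceil{b/k}$ of them in its own part.
Hence every $d$-degenerate graph has an equitable partition into $k$ parts that are $\ceil{d/k}$-degenerate. For $k\ge d$ this is the conjecture (Corollary~\ref{cor:degenerate}).
The same statement holds with treewidth in place of degeneracy (Corollary~\ref{cor:treewidth}).
Both bounds are optimal for every $d$ and $k$ (Proposition~\ref{prop:tight}).

\paragraph{Valuations.}
The guarantee survives when the parts are given to agents with different preferences.
For two agents with arbitrary, possibly non-monotone, valuations, it is compatible with envy-freeness up to one item (Proposition~\ref{prop:two}).
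For any number of agents with additive valuations, it is compatible with proportionality up to one item (Theorem~\ref{thm:prop}).

All of these are existence results. The proofs do not give polynomial-time algorithms.

\subsection{Related Works}

\paragraph{Equitable Partitions of Degenerate Graphs.}
Kostochka, Nakprasit and Pemmaraju~\cite{KNP05} proved that for $d\ge2$ and $k\ge3$, a $d$-degenerate graph has an equitable partition into $k$ parts that are $(d-1)$-degenerate. Iterating their theorem gives the bound $3^{d-1}$.
Li and Zhang~\cite{LZ20} proved the conjecture for graphs of treewidth at most $d$, and showed that $d$ forests can be necessary.
Planar graphs have equitable partitions into $k\ge4$ forests~\cite{ELM15}, and Kim, Oum and Zhang~\cite{KOZ21} split them equitably into two $3$-degenerate parts or three $2$-degenerate parts. The last two statements are the cases $d=5$ and $k\in\{2,3\}$ of Corollary~\ref{cor:degenerate}.

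\paragraph{Bounds in Terms of the Maximum Degree.}
Wu, Zhang and Li~\cite{WZL13} conjectured that $k\ge(\Delta+1)/2$ forests suffice. This was recently proved by Niu and Zhang~\cite{NZ26} and by Gao and Shan~\cite{GS26}.
Their theorem and ours are incomparable. Ours needs fewer parts once $d\le\Delta/2$, and it places no restriction on $\Delta$.
Gao, Lo and Shan~\cite{GLS26} obtained $c$-degenerate parts, for $c\ge1$, when $k\ge\Delta/c+1$. Corollary~\ref{cor:degenerate} weakens this hypothesis to $k\ge d/c$.

\paragraph{Recolouring and Topological Methods.}
Lifting a sequence of recolourings along a degeneracy order is a standard device for proper colourings~\cite{DFFV06,CHJ08}. Our Lemma~\ref{lem:connected} is an analogue of the higher connectivity theorem for complexes of proper colourings due to \v{C}uki\'c and Kozlov~\cite{CK05}.
We treat a prime number of parts by an equivariant argument and then multiply, as Alon~\cite{Alon87} did for necklace splitting.
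The two-agent argument of Proposition~\ref{prop:two} follows B\'erczi et al.~\cite{BBB24}, the averaging of preferences in Section~\ref{sec:additive} goes back to Gale~\cite{Gale84}, and our rounding lemma is of the kind used by Budish et al.~\cite{BCKM13}.

\section{Preliminaries}

Write $[k]=\{1,\dots,k\}$. Graphs are finite and simple. Throughout, $G=(V,E)$ has $n$ vertices and comes with a linear order on $V$, which its induced subgraphs inherit.

\paragraph{Degeneracy.}
Let $N^-(v)$ be the set of neighbours of $v$ that precede it, and let $b(v)=|N^-(v)|$.
A graph is $d$-degenerate if and only if it has an order with $b(v)\le d$ for all $v$.
The $1$-degenerate graphs are the forests.

\paragraph{Covers and Partitions.}
A \emph{$k$-cover} is a tuple $S=(S_1,\dots,S_k)$ of possibly empty sets with union $V$. Its \emph{excess} is
\[
\ex(S)=\sum_{i\in[k]}|S_i|-n .
\]
A \emph{partition} is a cover of excess zero. It is \textbf{equitable} if every part has $\floor{n/k}$ or $\ceil{n/k}$ vertices.
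We write $T\le S$ if $T_i\subseteq S_i$ for all $i$.
A vertex that lies in two sets of a cover can be thought of as being in transit between them.

\paragraph{Chores and Safety.}
Given $k$ sets $S_1,\dots,S_k$, a vertex $v$ is a \emph{chore} for $S_i$ if
\[
|N^-(v)\cap S_i|>\ceil{b(v)/k}.
\]
A $k$-cover is \textbf{safe} if no set contains a vertex that is a chore for it.
If $S$ is safe and $T\le S$ is a cover, then $T$ is safe. Permuting the sets of a safe cover also preserves safety.

\begin{example}[Early decisions]\label{ex:book}
Let $u_1$ and $u_2$ be adjacent and come first in the order. Let the remaining vertices form an independent set $R$, each joined to both $u_1$ and $u_2$. Take $k=2$.
The partition $(\{u_1,u_2\},R)$ is safe, but every vertex of $R$ is a chore for the first part, so none can be transferred there.
The cover $(\{u_1,u_2\},R\cup\{u_2\})$, in which $u_2$ is in transit, is also safe. Once $u_2$ has arrived in the second part, the vertices of $R$ may be placed freely.
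\end{example}

\begin{remark}[Relation to cut-valuations]
In~\cite{HPZ25}, a vertex has negative marginal value for a bundle when the bundle contains more than half of its neighbours. Our definition counts only earlier neighbours, and replaces one half by $1/k$, rounded up.
\end{remark}

\paragraph{Fractional Allocations.}
A \emph{fractional $k$-allocation} is a nonnegative matrix $x=(x_{v,i})_{v\in V,\,i\in[k]}$ whose rows sum to $1$.
Put $x_i(U)=\sum_{v\in U}x_{v,i}$ and $S_i(x)=\{v:x_{v,i}>0\}$.
We call $x$ safe if the cover $(S_1(x),\dots,S_k(x))$ is safe.

\paragraph{Fairness.}
Suppose that agent $a\in[k]$ has a valuation $w_a:2^V\to\R$ and receives the part $A_a$ of a partition.
The partition is \textbf{envy-free up to one item} (\EFone{}) if, whenever $w_a(A_a)<w_a(A_{a'})$, some $v\in A_a\cup A_{a'}$ satisfies $w_a(A_a\setminus\{v\})\ge w_a(A_{a'}\setminus\{v\})$. This is the usual definition when items can be goods or chores.
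It is \textbf{proportional up to one item} (\PROPone{}) if, for each $a$, either $A_a=V$ or some $v\notin A_a$ satisfies $w_a(A_a\cup\{v\})\ge w_a(V)/k$.

\paragraph{Topological Tools.}
For $r\ge0$, a space is \emph{$r$-connected} if it is nonempty, path-connected, and has trivial homotopy groups $\pi_1,\dots,\pi_r$. Whether a polytopal complex is $r$-connected depends only on its $(r+1)$-skeleton.
Topological statements about a finite poset refer to its order complex. The poset of nonempty faces of a polytopal complex is homeomorphic, in this sense, to the complex itself.
We use two published results.

\begin{fact}[Quillen {\cite[1.3 and 1.6]{Quillen78}}]\label{fact:quillen}
Let $P$ and $Q$ be finite posets.
\begin{enumerate}
\item[(a)] If $\alpha,\beta:P\to Q$ are order-preserving and $\alpha(y)\le\beta(y)$ for all $y\in P$, then $\alpha$ and $\beta$ are homotopic.
\item[(b)] If $\pi:P\to Q$ is order-preserving and $\{y\in P:\pi(y)\le q\}$ is contractible for every $q\in Q$, then $\pi$ is a homotopy equivalence.
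\end{enumerate}
\end{fact}

\begin{fact}[Dold~\cite{Dold83}; see {\cite[Theorem 6.2.6]{Mat03}}]\label{fact:dold}
Let a nontrivial finite group act on an $r$-connected space $X$, and act freely on the sphere $\mathbb{S}^r$. Then there is no continuous equivariant map $X\to\mathbb{S}^r$.
\end{fact}

\section{Equitable Partitions}\label{sec:equitable}

This section proves the conjecture. We first treat two parts, where no topology is needed, then show that the bound we aim for is optimal, and then turn to general $k$.
The following count is used throughout. It is our counterpart of the lemma in~\cite{HPZ25} that bounds the number of bundles for which a vertex is a chore.

\begin{lemma}[A part is always available]\label{lem:spare}
Let $S$ be a $k$-cover of the vertices that precede $v$, with $\ex(S)\le k-1$. Then there is an $i\in[k]$ such that $v$ is not a chore for $S_i$.
\end{lemma}

\begin{proof}
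Each earlier neighbour of $v$ lies in at least one set, and all further occurrences are counted by the excess. Therefore
\[
\sum_{i\in[k]}|N^-(v)\cap S_i|\le b(v)+k-1<k\bigl(\ceil{b(v)/k}+1\bigr).
\]
So some term of the sum is at most $\ceil{b(v)/k}$.
\end{proof}

\subsection{Two Parts: Existence}

With two parts, Lemma~\ref{lem:spare} allows one vertex to be in transit. This is enough to turn a safe partition into its mirror image one transfer at a time, and somewhere along the way the parts are balanced.

\begin{proposition}\label{prop:two}
For any two valuations $w_1,w_2:2^V\to\R$, there is a partition that is safe and \EFone{}. In particular, there is a safe equitable $2$-partition.
\end{proposition}

\begin{proof}
We first show, by induction on $n$, that any two safe $2$-partitions are joined by a sequence of single-vertex transfers through safe partitions.
This is trivial for $n=0$. Otherwise, let $z$ be the last vertex and take such a sequence for the restrictions to $G-z$.
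Consider one of its steps, which transfers a vertex $u$. Placing $u$ in both parts gives a cover of excess one. By Lemma~\ref{lem:spare}, $z$ is not a chore for one of its sets, so $z$ may lie in that part both before and after the step.
Move $z$ there if necessary, and then transfer $u$. After the last step, move $z$ to its destination.
Since $z$ is last, its position never affects whether another vertex is a chore. Thus every partition in the new sequence is safe.

Now assume $n\ge1$. Placing the vertices in order by Lemma~\ref{lem:spare} gives a safe partition $(A,B)$. Join it to $(B,A)$ as above.
The difference between the $w_1$-values of the first and second parts takes opposite values at the two ends. Hence it changes sign, weakly, between two consecutive partitions $(C\cup\{v\},D)$ and $(C,D\cup\{v\})$. There are two cases.
\begin{itemize}
\item $w_1(C\cup\{v\})\ge w_1(D)$ and $w_1(D\cup\{v\})\ge w_1(C)$. By symmetry, assume $w_1(C)\le w_1(D)$.
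\item $w_1(C\cup\{v\})\le w_1(D)$ and $w_1(D\cup\{v\})\le w_1(C)$. By symmetry, assume $w_1(C)\ge w_1(D)$.
\end{itemize}
In both cases $w_1(D)$ lies between $w_1(C)$ and $w_1(C\cup\{v\})$. So whichever of $C\cup\{v\}$ and $D$ agent $1$ receives, deleting $v$ removes any envy she has. Letting agent $2$ choose first gives a safe \EFone{} partition.
For the last statement, take $w_1(U)=w_2(U)=|U|$.
\end{proof}

\subsection{Sparser Parts: Non-existence}

For larger $k$, the graph of Example~\ref{ex:book} with a bigger clique shows what can be hoped for.

\begin{proposition}[Optimality of $\ceil{d/k}$]\label{prop:tight}
For all $d,k\ge1$ there is a $d$-degenerate graph of treewidth $d$ such that every equitable $k$-partition has a part containing a clique on $\ceil{d/k}+1$ vertices.
The same holds for every \PROPone{} partition among $k$ agents who value a set by its size.
\end{proposition}

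\begin{proof}
Join a clique $K$ on $d$ vertices completely to an independent set of size $k(d+2)$. This graph is $d$-degenerate and has treewidth $d$.
In either kind of partition, every part has at least $n/k-1\ge d+1$ vertices, and so contains a vertex outside $K$. Some part contains at least $\ceil{d/k}$ vertices of $K$, and these form the required clique together with such a vertex.
\end{proof}

That part has degeneracy and treewidth at least $\ceil{d/k}$. In particular, it contains a triangle when $k<d$.

\subsection{Any Number of Parts: Existence}\label{sec:general}

The bound of Proposition~\ref{prop:tight} can always be attained, and even vertex by vertex.

\begin{theorem}[Safe equitable partitions]\label{thm:main}
For every graph $G$, every order of its vertices and every $k\ge1$, there is an equitable partition $(A_1,\dots,A_k)$ such that
\[
|N^-(v)\cap A_i|\le\ceil{b(v)/k}\qquad\text{for all } i\in[k]\text{ and } v\in A_i .
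\]
\end{theorem}

\paragraph{Proof Overview.}
Balancing $k$ parts means solving $k-1$ equations, so we replace the path of Proposition~\ref{prop:two} by a $(k-1)$-dimensional family of allocations.
Lemma~\ref{lem:spare} shows that the safe fractional allocations form a $(k-2)$-connected space. For prime $k$, symmetry then forces one of them to be exactly balanced. Composite $k$ is handled by subdividing the parts. Finally, we round without enlarging any support, which preserves safety.

\paragraph{The Space of Safe Allocations.}
The fractional $k$-allocations form a polytope, the product of $n$ simplices of dimension $k-1$. Its nonempty faces correspond to $k$-covers: the face of $S$ consists of all $x$ with $S_i(x)\subseteq S_i$ for every $i$.
This face has dimension $\ex(S)$, and inclusion of faces is the order $\le$ on covers.
Let $X_k(G)$ be the set of safe fractional $k$-allocations. Since safety passes to smaller covers, $X_k(G)$ is the subcomplex formed by the faces of the safe covers. In particular, it is compact.

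\begin{lemma}\label{lem:connected}
For every $k\ge2$, the complex $X_k(G)$ is $(k-2)$-connected.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the complex is a point.
Let $n\ge1$ and let $z$ be the last vertex. Deleting $z$ does not change $N^-(v)$ for any other vertex $v$.
For a $k$-cover $S$ of $V\setminus\{z\}$, put
\[
L(S)=\{i\in[k]: z\text{ is not a chore for }S_i\}.
\]
If $T\le S$, then $L(T)\supseteq L(S)$.
The safe covers of $G$ correspond to the pairs $(S,I)$ in which $S$ is a safe cover of $G-z$ and $\emptyset\ne I\subseteq L(S)$. Here $I$ lists the sets that contain $z$. The pairs are ordered componentwise, and the face of $(S,I)$ has dimension $\ex(S)+|I|-1$.

Let $Q$ be the poset of safe covers of $G-z$ with excess at most $k-1$. It is the face poset of the $(k-1)$-skeleton of $X_k(G-z)$, so it is $(k-2)$-connected by induction.
Let $P$ be the poset of those pairs $(S,I)$ above that have $S\in Q$, and define $\pi:P\to Q$ by $\pi(S,I)=S$.

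Fix $S\in Q$ and consider $F=\{(T,I)\in P: T\le S\}$.
By Lemma~\ref{lem:spare} there is an index $i\in L(S)$, and then $i\in L(T)$ for every $T\le S$.
Hence each of the four expressions in
\[
(T,I)\ \le\ (T,I\cup\{i\})\ \ge\ (T,\{i\})\ \le\ (S,\{i\})
\]
defines an order-preserving map from $F$ to itself. The first is the identity and the last is constant, so $F$ is contractible by Fact~\ref{fact:quillen}(a).
By Fact~\ref{fact:quillen}(b), $\pi$ is a homotopy equivalence, and therefore $P$ is $(k-2)$-connected.

Finally, $P$ is the face poset of a subcomplex of $X_k(G)$ that contains every face of dimension at most $k-1$. This subcomplex has the same $(k-1)$-skeleton as $X_k(G)$, so $X_k(G)$ is $(k-2)$-connected as well.
\end{proof}

Before proving the theorem, we record three claims, one for each remaining step.
For the first, let $\Z_p$ act on $X_p(G)$ by permuting the columns cyclically, and on
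\[
H_p=\{y\in\R^p: y_1+\dots+y_p=0\}
\]
by permuting the coordinates in the same way.

\begin{claim}\label{cl:zero}
If $p$ is prime, every continuous $\Z_p$-equivariant map $f:X_p(G)\to H_p$ has a zero.
\end{claim}

\begin{proof}
Otherwise $f/\|f\|$ is an equivariant map from $X_p(G)$ to the unit sphere of $H_p$, which has dimension $p-2$.
Since $p$ is prime, every non-identity element generates $\Z_p$. A vector fixed by such an element has all coordinates equal, and so is zero. Thus the action on the sphere is free.
By Lemma~\ref{lem:connected}, this contradicts Fact~\ref{fact:dold}.
\end{proof}

The second claim says that safety is preserved when parts are subdivided.

\begin{claim}\label{cl:compose}
Let $x\in X_p(G)$, and for each $i\in[p]$ let $y^i\in X_q(G[S_i(x)])$. For $(i,j)\in[p]\times[q]$, define
\[
\hat x_{v,(i,j)}=
\begin{cases}
x_{v,i}\,y^i_{v,j}&\text{if } v\in S_i(x),\\
0&\text{otherwise.}
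\end{cases}
\]
Then $\hat x\in X_{pq}(G)$.
\end{claim}

\begin{proof}
The entries of $\hat x$ are nonnegative and its rows sum to $1$. The support of column $(i,j)$ is $S_j(y^i)$, a subset of $S_i(x)$. Let $v$ lie in this support.
Since $x$ is safe, $v$ has at most $\ceil{b(v)/p}$ earlier neighbours in $G[S_i(x)]$. Since $y^i$ is safe for that graph, the number of them in $S_j(y^i)$ is at most
\[
\bigl\lceil \ceil{b(v)/p}/q\bigr\rceil=\ceil{b(v)/(pq)}. \qedhere
\]
\end{proof}

The third is a standard consequence of the integrality of flows. Its proof is in Appendix~\ref{app:rounding}.

\begin{claim}\label{cl:round}
Let $x$ be a fractional $k$-allocation. For each $i\in[k]$, fix any enumeration $u^i_1,\dots,u^i_n$ of $V$ and put $U^i_j=\{u^i_1,\dots,u^i_j\}$.
Then there is a partition $(A_1,\dots,A_k)$ with $A_i\subseteq S_i(x)$ and
\[
\floor{x_i(U^i_j)}\le|A_i\cap U^i_j|\le\ceil{x_i(U^i_j)}\qquad\text{for all } i\in[k],\ j\in[n].
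\]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $k$ that, for every ordered graph $G$ and all weights $w:V\to\R$, some $x\in X_k(G)$ satisfies
\begin{equation}\label{eq:balance}
\sum_{v\in V}w(v)\,x_{v,i}=\frac1k\sum_{v\in V}w(v)\qquad\text{for all } i\in[k].
\end{equation}
For $k=1$ the only fractional allocation is safe and satisfies~\eqref{eq:balance}.
For $k\ge2$, write $k=pq$ with $p$ prime and $q\ge1$. Define $f:X_p(G)\to H_p$ by
\[
f_i(x)=\sum_{v\in V}w(v)\Bigl(x_{v,i}-\frac1p\Bigr).
\]
Its coordinates sum to zero, and it is continuous and equivariant. By Claim~\ref{cl:zero} it has a zero $x$.
For each $i\in[p]$, apply the induction hypothesis to $G[S_i(x)]$, with $q$ parts and the weights $w(v)x_{v,i}$. This gives $y^i\in X_q(G[S_i(x)])$.
The allocation $\hat x$ of Claim~\ref{cl:compose} is safe, and its column $(i,j)$ has weight
\[
\sum_{v\in S_i(x)}w(v)\,x_{v,i}\,y^i_{v,j}
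=\frac1q\sum_{v\in V}w(v)\,x_{v,i}
=\frac1{pq}\sum_{v\in V}w(v).
\]
This proves~\eqref{eq:balance}.

Now take $w\equiv1$. We obtain a safe $x$ with $x_i(V)=n/k$ for every $i$.
Apply Claim~\ref{cl:round} with arbitrary enumerations. The resulting partition is safe because $A_i\subseteq S_i(x)$, and the case $j=n$ of the claim shows that it is equitable.
\end{proof}

\subsection{Degeneracy and Treewidth: Tight Bounds}

Choosing the order suitably turns Theorem~\ref{thm:main} into statements about unordered graphs. Both are optimal by Proposition~\ref{prop:tight}.

\begin{corollary}[Equitable partitions into forests]\label{cor:degenerate}
For all $d,k\ge1$, every $d$-degenerate graph has an equitable partition into $k$ parts that induce $\ceil{d/k}$-degenerate subgraphs. If $k\ge d$, every part induces a forest.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to an order with $b(v)\le d$ for all $v$. In the order inherited by a part, every vertex has at most $\ceil{d/k}$ earlier neighbours.
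\end{proof}

For example, triangle-free planar graphs are $3$-degenerate, so they have equitable partitions into $k$ induced forests for every $k\ge3$.

\begin{corollary}\label{cor:treewidth}
For all $d,k\ge1$, every graph of treewidth at most $d$ has an equitable partition into $k$ parts that induce subgraphs of treewidth at most $\ceil{d/k}$.
\end{corollary}

\begin{proof}
The graph is a spanning subgraph of a chordal graph $G'$ with clique number at most $d+1$. Such a graph is $d$-degenerate, so Corollary~\ref{cor:degenerate} applies to $G'$.
Each part then induces a chordal subgraph of $G'$ with clique number at most $\ceil{d/k}+1$, and hence with treewidth at most $\ceil{d/k}$.
\end{proof}

\section{Additive Valuations}\label{sec:additive}

We now let the $k$ parts go to agents who disagree about the values of the vertices. Agent $a$ has weights $w_a(v)\ge0$ and values a set $U$ at $w_a(U)=\sum_{v\in U}w_a(v)$.

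\begin{theorem}[Safe \PROPone{} partitions]\label{thm:prop}
For every ordered graph and any $k$ nonnegative additive valuations, there is a partition that is safe and \PROPone{}.
In particular, a $d$-degenerate graph has a \PROPone{} partition into $\ceil{d/k}$-degenerate parts, which are forests when $k\ge d$.
\end{theorem}

The bound is again optimal by Proposition~\ref{prop:tight}.
The proof follows that of Theorem~\ref{thm:main}, except that the map passed to Claim~\ref{cl:zero} now measures how many agents want each part.

\begin{lemma}\label{lem:fracprop}
There is an $x\in X_k(G)$ with $\sum_{v}w_a(v)\,x_{v,a}\ge w_a(V)/k$ for every $a\in[k]$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k=pq$ with $p$ prime.
For $x\in X_p(G)$, $a\in[k]$, $i\in[p]$ and $\varepsilon>0$, put
\[
g_{a,i}(x)=\sum_{v\in V}w_a(v)\Bigl(x_{v,i}-\frac1p\Bigr),
\qquad
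h_{a,i}(x)=\frac{\max\{0,\,g_{a,i}(x)+\varepsilon\}}{\sum_{l\in[p]}\max\{0,\,g_{a,l}(x)+\varepsilon\}}.
\]
Since $\sum_l g_{a,l}(x)=0$, the denominator is at least $p\varepsilon$. Thus $h$ is continuous, and $\sum_i h_{a,i}(x)=1$ for each $a$.
It follows that $f_i(x)=\sum_a h_{a,i}(x)-q$ defines a continuous equivariant map $X_p(G)\to H_p$. Let $x^\varepsilon$ be a zero, given by Claim~\ref{cl:zero}.

The nonnegative matrix $h(x^\varepsilon)$ has row sums $1$ and column sums $q$. By the integrality of flows, its support contains a $0/1$ matrix with the same sums.
That is, there is a map $\gamma:[k]\to[p]$ that sends exactly $q$ agents to each part and satisfies $g_{a,\gamma(a)}(x^\varepsilon)>-\varepsilon$ for all $a$.
Let $\varepsilon\to0$ along a sequence on which $\gamma$ is constant and $x^\varepsilon$ converges. The limit $x\in X_p(G)$ satisfies $g_{a,\gamma(a)}(x)\ge0$ for all $a$.

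For each $i\in[p]$, apply the induction hypothesis to $G[S_i(x)]$ and the $q$ agents in $\gamma^{-1}(i)$, with the weights $w_a(v)x_{v,i}$. Combine the results by Claim~\ref{cl:compose}, labelling each column by its agent.
The combined allocation is safe, and agent $a$ receives at least
\[
\frac1q\sum_{v\in V}w_a(v)\,x_{v,\gamma(a)}\ge\frac{w_a(V)}{pq}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Take $x$ from Lemma~\ref{lem:fracprop}. Apply Claim~\ref{cl:round}, where the enumeration for agent $a$ lists the vertices in non-increasing order of $w_a$. The resulting partition is safe.

Fix an agent $a$ with $A_a\ne V$, and drop the superscript $a$ from her enumeration. Let $u_l$ be its first vertex outside $A_a$, and put $\delta_j=|A_a\cap U_j|-x_a(U_j)$.
For $j<l$ we have $U_j\subseteq A_a$, so $\delta_j\ge0$. For all $j$, Claim~\ref{cl:round} gives $\delta_j>-1$.
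With the convention $w_a(u_{n+1})=0$, summation by parts gives
\[
w_a(A_a)-\sum_{v\in V}w_a(v)\,x_{v,a}
=\sum_{j=1}^n\bigl(w_a(u_j)-w_a(u_{j+1})\bigr)\,\delta_j
\ge-\sum_{j=l}^n\bigl(w_a(u_j)-w_a(u_{j+1})\bigr)=-w_a(u_l).
\]
Hence $w_a(A_a\cup\{u_l\})\ge w_a(V)/k$. The second statement follows by choosing an order with $b(v)\le d$ for all $v$.
\end{proof}

\section{Concluding Remarks}

We have shown that an equitable partition into $k$ parts can always reduce degeneracy from $d$ to $\ceil{d/k}$, and in general no further. This settles the conjecture of Zhang, Niu, Li and Li.
Three questions remain. The first is whether these partitions can be found in polynomial time. Even for two parts, the transfer sequence of Proposition~\ref{prop:two} may double in length with each vertex.
The second is whether \PROPone{} in Theorem~\ref{thm:prop} can be strengthened to \EFone{}, as it can for two agents.
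The third is whether every planar graph has an equitable partition into three forests (see~\cite{ELM15,ZNLL21}). Degeneracy alone gives five, so an answer will need more of the planar structure.

\appendix
\section{Deferred Proof from Section~\ref{sec:general}}\label{app:rounding}

\begin{proof}[Proof of Claim~\ref{cl:round}]
Build a network with a source, a sink, a node for each $v\in V$, and a node $(i,j)$ for each $i\in[k]$ and $j\in[n]$. Let $(i,n+1)$ denote the sink. There are three kinds of arcs.
\begin{itemize}
\item An arc from the source to each $v$, which must carry exactly one unit.
\item An arc from $u^i_j$ to $(i,j)$ whenever $u^i_j\in S_i(x)$, with flow between $0$ and $1$.
\item An arc from $(i,j)$ to $(i,j+1)$, with flow between $\floor{x_i(U^i_j)}$ and $\ceil{x_i(U^i_j)}$.
\end{itemize}
Sending $x_{u^i_j,i}$ along each arc of the second kind, and $x_i(U^i_j)$ along each arc of the third kind, gives a feasible flow. All bounds are integers, so there is a feasible integral flow.
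In it, each vertex $v$ sends its unit to exactly one node $(i,j)$, and we put $v$ in $A_i$. Then $A_i\subseteq S_i(x)$. By conservation of flow, the arc leaving $(i,j)$ carries $|A_i\cap U^i_j|$ units, which gives the stated bounds.
\end{proof}

\end{document}
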